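# A short proof of the Ruan–Witt–Yin theorem on semilinear generalized Tricomi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ruan, Witt and Yin on low regularity solutions of $\partial_t^2u-t^m\Delta u=F(u)$. All the linear estimates follow from one convolution inequality and Hölder's inequality, and one iteration covers all powers. The proof also shows that for $m\ge2$ the regularity in that theorem is not minimal below the conformal power.

## 1. Introduction

Let $n\ge2$ and $m\ge1$ be integers. Consider the real-valued Cauchy problem
$$
\partial_t^2u-t^m\Delta u=F(u)\quad\text{in }(0,T)\times\mathbb R^n,\qquad (u,\partial_tu)|_{t=0}=(\varphi,\psi), \tag{1}
$$
where $F\in C^1(\mathbb R)$, $|F(u)|\lesssim|u|^\kappa$ and $|F'(u)|\lesssim|u|^{\kappa-1}$. The equation is understood in distributions. Put
$$
a=\frac{m+2}2,\qquad \mu=an+1\ge4,\qquad d=a(n-1),
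$$
$$
\kappa_*=\frac{\mu+2}{\mu-2},\qquad \kappa_1=\frac{(\mu+2)d+4}{(\mu-2)d+4},\qquad \kappa_3=\frac{\mu-m}{\mu-m-4}\quad(n\ge3),
$$
except that $\kappa_1=2$ when $(n,m)=(2,1)$. Let $q=\mu(\kappa-1)/2$, and define
$$
\begin{aligned}
&\frac1s=\frac d2\Big(\frac12-\frac1q\Big)+\frac m{4\mu},&&\gamma=\frac{n+1}4-\frac{n+1}{\mu(\kappa-1)}-\frac m{2\mu(m+2)}&&\text{if }\kappa_1<\kappa\le\kappa_*,\\
&s=q,&&\gamma=\frac n2-\frac4{(m+2)(\kappa-1)}&&\text{if }\kappa\ge\kappa_*.
\end{aligned}
$$

**Theorem 1** (Ruan–Witt–Yin [7, Theorem 1.1 and Remark 1.2]). *Let $\kappa>\kappa_1$. If $n\ge3$ and $\kappa>\kappa_3$, assume that $\kappa$ is an integer and $F(u)=\pm u^\kappa$. For each $(\varphi,\psi)\in\dot H^\gamma\times\dot H^{\gamma-1/a}$ there is $T>0$ such that (1) has a unique solution*
$$
u\in C([0,T];\dot H^\gamma)\cap L^s((0,T);L^q).
$$
*It satisfies*
$$
\|u\|_{C_t\dot H^\gamma}+\|u\|_{L^s_tL^q_x}\lesssim\|\varphi\|_{\dot H^\gamma}+\|\psi\|_{\dot H^{\gamma-1/a}}.
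$$
*If $s=q$ and the data are small, one can take $T=\infty$.*

### Previous work

Theorem 1 is the analogue of a theorem of Lindblad and Sogge [6] for the wave equation. Yagdjian [11] proved earlier existence results in Lebesgue spaces. He, Witt and Yin [5] proved Strichartz estimates and small data global existence for $\kappa>\kappa_*$, and He, Li and Yin [4] proved time-weighted versions of those estimates.

The only proof of the full theorem that I know is that of [7]. Its linear part uses a class of Fourier integral operators, Stein's analytic interpolation, the Hardy–Littlewood–Sobolev inequality, a separate energy argument, and a second dyadic decomposition in time. Its nonlinear part consists of three iterations and uses fractional chain and Leibniz rules.

### What is new

The proof below needs none of these devices. It also uses no previously known Strichartz estimate, and no Christ–Kiselev lemma. There are three simplifications.

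1. At unit frequency the propagator has amplitude $O((1+t)^{-m/4})$. In [7] the exponent $m/4$ is weakened to $m/(2\mu)$, which makes the estimates borderline. We keep $m/4$, and Young's inequality then suffices.
2. The same decay gives a whole rectangle of estimates without any use of dispersion. Every estimate we need lies between this rectangle and one diagonal estimate, so it follows from Hölder's inequality.
3. The nonlinear estimate is proved directly in the dyadic norms that the linear theory produces. One short lemma and one iteration then cover every $\kappa$.

The individual techniques are classical. The $TT^*$ argument is as in [3], the contraction on cones comes from [6] and is also used in [7], and the splitting in Lemma 6 is a standard Littlewood–Paley device (see [9, Appendix A]).

The proof also gives the following improvement, which appears to be new.

**Corollary 2.** *Let $m\ge2$ and $1+4/\mu<\kappa<\kappa_*$, a range that contains $(\kappa_1,\kappa_*)$. Then the conclusions of Theorem 1 hold with $s=q$ and the scaling-critical exponent $\gamma=\frac n2-\frac4{(m+2)(\kappa-1)}$. On $(\kappa_1,\kappa_*)$ this exponent is strictly smaller than the one in Theorem 1.*

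Sections 2–4 contain the complete proof of Theorem 1. Section 5 contains the proof of Corollary 2 and a supplement.

### Notation and standard facts

We write $\|u\|_{k,l}$ for the norm of $L^k((0,T);L^l(\mathbb R^n))$. Constants do not depend on $T$. For $\lambda\in2^{\mathbb Z}$, let $P_\lambda$ be the Littlewood–Paley projections, with real radial symbols supported in $\lambda/2\le|\xi|\le2\lambda$. Set
$$
[u]_{\sigma;k,l}=\Big(\sum_\lambda\lambda^{2\sigma}\|P_\lambda u\|_{k,l}^2\Big)^{1/2}.
$$

Besides the inequalities of Hölder, Young and Bernstein and the Riesz–Thorin theorem, we use two textbook facts [2, 8]. The first is
$$
\Big|\int_{S^{n-1}}e^{ix\cdot\omega}\,d\omega\Big|\lesssim(1+|x|)^{-(n-1)/2}. \tag{2}
$$
The second is the Littlewood–Paley inequality. Combined with Minkowski's inequality, it gives
$$
\|u\|_{k,l}\lesssim[u]_{0;k,l},\qquad [f]_{0;k',l'}\lesssim\|f\|_{k',l'}\qquad(2\le k,l<\infty). \tag{3}
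$$
Here $u=\sum_\lambda P_\lambda u$ in distributions. This holds for our data and source terms, and hence for the linear solutions they generate.

## 2. The linear estimate

### The solution formula

Let $\theta(t)=t^a/a$ and $\beta=m/(4a)\in(0,\frac12)$. We use Hankel's integral (cf. [10, §6.12]):
$$
A(z)=\int_0^\infty e^{-y}y^{-\beta}(y-2iz)^{-\beta}\,dy,\qquad Y(t)=e^{i\theta(t)}A(\theta(t)).
$$
Since $|y-2iz|\ge\max(y,z)$ and $2\beta<1$, differentiation under the integral gives
$$
|z^jA^{(j)}(z)|\lesssim_j(1+z)^{-\beta}\qquad(z>0,\ j\ge0). \tag{4}
$$

The function $Y$ solves $Y''+t^mY=0$. Indeed, this equation is equivalent to $zA''+2(iz+\beta)A'+2i\beta A=0$, and the left side of the latter equals
$$
-2i\beta\int_0^\infty\partial_y\big[e^{-y}y^{1-\beta}(y-2iz)^{-\beta-1}\big]\,dy=0.
$$
As $z\to\infty$, $z^\beta A(z)$ has a nonzero limit. Thus $Y$ is not a constant multiple of a real function, and $Y,\overline Y$ form a basis of solutions.

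Now replace $F(u)$ in (1) by a real source $f\in L^1_tL^p_x$, $1<p<\infty$. The Fourier transform turns the equation into the ODE $\hat u''+t^m|\xi|^2\hat u=\hat f$. Put $S(t)=Y(t|D|^{1/a})$. Away from $\xi=0$, variation of constants gives
$$
u(t)=\operatorname{Re}\Big[S(t)\Big(c_0\varphi+c_1|D|^{-1/a}\psi+c_2\int_0^tS(\tau)^*|D|^{-1/a}f(\tau)\,d\tau\Big)\Big], \tag{5}
$$
where the $c_j\in\mathbb C$ depend only on $m$.

The multipliers that solve the ODE are smooth on all of $\mathbb R^n$, by smooth dependence on parameters. By (4) and (5), their derivatives grow at most polynomially. So the linear problem has exactly one distributional solution in $C([0,T];\mathcal S')$. We write it as $u_0+Wf$, where $u_0$ is the solution for $f=0$.

Propagation has finite speed. On each cone $\Lambda=\{t>0,\ |x|+\theta(t)<R\}$,
$$
Wf=W(1_\Lambda f)\quad\text{in }\Lambda. \tag{6}
$$
Indeed, for smooth solutions of the homogeneous equation, $\int_{|x|<R-\theta(t)}(t^{-m}u_t^2+|\nabla u|^2)\,dx$ is nonincreasing for $t>0$. Mollification and Duhamel's principle then give (6).

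### Unit frequency

Fix a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$, and put $U(t)=\chi(|D|)S(t)$.

**Lemma 3.** *For $2\le p\le\infty$ and $t,\tau\ge0$,*
$$
\|U(t)\|_{L^2\to L^p}\lesssim(1+t)^{-m/4},\qquad
\|U(t)U(\tau)^*\|_{L^{p'}\to L^p}\lesssim(1+|t-\tau|)^{-\frac m4-d(\frac12-\frac1p)}.
$$

*Proof.* With $\rho=|\xi|$, the symbol of $U(t)$ is $e^{i\theta(t)\rho}\chi(\rho)A(\theta(t)\rho)$. By (4), the amplitude $\chi(\rho)A(\theta(t)\rho)$ and each of its $\rho$-derivatives are $O((1+t)^{-m/4})$. Plancherel's theorem and Bernstein's inequality give the first bound.

Let $w=(1+|t-\tau|)^{-m/4}$ and $\eta=\theta(t)-\theta(\tau)$. Since $(1+t)(1+\tau)\ge1+|t-\tau|$, the $L^2\to L^2$ norm of $U(t)U(\tau)^*$ is $O(w)$. Its convolution kernel is
$$
\int_0^\infty\int_{S^{n-1}}e^{i\rho(\eta+x\cdot\omega)}B(\rho)\,d\omega\,d\rho,
$$
where $B$ is supported in $\operatorname{supp}\chi$, and $B$ and each of its derivatives are $O(w)$.

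This kernel is $O(w(1+|\eta|)^{-(n-1)/2})$. For $|x|\ge|\eta|/2$ this follows from (2). For $|x|<|\eta|/2$ it follows by integrating by parts in $\rho$. Since $|\eta|\ge|t-\tau|^a/a$, the $L^1\to L^\infty$ norm is $O(w(1+|t-\tau|)^{-d/2})$. Now apply Riesz–Thorin. ∎

### All frequencies

Call $(r,p)$ *admissible* if
$$
2\le r,p<\infty\qquad\text{and}\qquad\frac2r<d\Big(\frac12-\frac1p\Big)+\frac m4.
$$
Let $H(r,p)$ be the convex hull of the point $(\frac1r,\frac1p)$ and the rectangle $Q=[0,\frac m4)\times[0,\frac12]$. Define the scaling exponent
$$
g(k,l)=n\Big(\frac12-\frac1l\Big)-\frac1{ak}.
$$

**Proposition 4.** *Let $(r,p)$ be admissible, $(1/\tilde s,1/\tilde q)\in H(r,p)$ and $\sigma\in\mathbb R$. Then $u=u_0+Wf$ satisfies*
$$
[u]_{\sigma-g(\tilde s,\tilde q);\tilde s,\tilde q}\lesssim\|\varphi\|_{\dot H^\sigma}+\|\psi\|_{\dot H^{\sigma-1/a}}+[f]_{\sigma+g(r,p)-1/a;\,r',p'}.
$$
*If the right side is finite, each $P_\lambda u$ is continuous in time with values in $L^2$.*

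*Proof.* Extending $f$ by zero, we may take $T=\infty$. Admissibility says that the second bound in Lemma 3, as a function of $t-\tau$, belongs to $L^{r/2}(\mathbb R)$. Young's inequality therefore gives, for every $h$,
$$
\Big\|\int_0^\infty\|U(t)U(\tau)^*h(\tau)\|_{L^p}\,d\tau\Big\|_{L^r_t}\lesssim\|h\|_{r',p'}. \tag{7}
$$
Consequently,
$$
\sup_t\Big\|\int_0^tU(\tau)^*h(\tau)\,d\tau\Big\|_{L^2}\lesssim\|h\|_{r',p'},\qquad \|U(t)v\|_{r,p}\lesssim\|v\|_{L^2}. \tag{8}
$$
For the first estimate, expand the square of the norm and apply (7) and Hölder's inequality. The second follows from the first by duality.

Suppose now that $\varphi,\psi,f$ have frequencies in $\frac12\le|\xi|\le2$. In (5) we may replace $S$ by $U$, and $|D|^{-1/a}$ is bounded on each Lebesgue space at these frequencies. We claim that
$$
\|u\|_{\tilde s,\tilde q}\lesssim N:=\|\varphi\|_{L^2}+\|\psi\|_{L^2}+\|f\|_{r',p'}. \tag{9}
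$$
At the point $(\frac1r,\frac1p)$, this follows from (7) and (8). On $Q$, it holds because (8) and the first bound in Lemma 3 give
$$
\|u(t)\|_{L^{\tilde q}}\lesssim(1+t)^{-m/4}N\qquad(2\le\tilde q\le\infty).
$$
By Hölder's inequality, (9) holds on the convex hull. Continuity in $L^2$ is clear from (5).

In general, apply (9) to $(P_\lambda u)(\lambda^{-1/a}t,\lambda^{-1}x)$. This function solves the same linear equation, with the rescaled velocity multiplied by $\lambda^{-1/a}$ and the rescaled source by $\lambda^{-2/a}$. We get
$$
\lambda^{-g(\tilde s,\tilde q)}\|P_\lambda u\|_{\tilde s,\tilde q}\lesssim\|P_\lambda\varphi\|_{L^2}+\lambda^{-1/a}\|P_\lambda\psi\|_{L^2}+\lambda^{g(r,p)-1/a}\|P_\lambda f\|_{r',p'}.
$$
Multiply by $\lambda^\sigma$, square, and sum over $\lambda$. ∎

## 3. The exponents

Let $1/q_*=1/2-1/\mu$, so that $\kappa\le\kappa_*$ if and only if $q\le q_*$. Consider the line
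$$
\mathcal L=\Big\{\Big(\frac1k,\frac1l\Big):\ \frac2k=d\Big(\frac12-\frac1l\Big)+\frac m{2\mu}\Big\}.
$$
It contains $(\frac m{4\mu},\frac12)\in Q$. It also contains $(\frac1{q_*},\frac1{q_*})$, because $d+m/2=\mu-2$. Direct substitution gives
$$
g(k,l)=\frac{n+1}2\Big(\frac12-\frac1l\Big)-\frac m{4a\mu}\ \text{ on }\mathcal L,\qquad g(l,l)=\frac n2-\frac\mu{al}.
$$
Hence $\gamma=g(s,q)$ in both ranges of $\kappa$, and $g(q_*,q_*)=1/(2a)$.

From now on let $(k,l)=(s,q)$ if $\kappa\le\kappa_*$, and $(k,l)=(q_*,q_*)$ if $\kappa\ge\kappa_*$. Define $(r,p)$ by
$$
\frac1{r'}=\frac1k+\frac2\mu,\qquad\frac1{p'}=\frac1l+\frac2\mu. \tag{10}
$$
Then $(\frac1r,\frac1p)$ is the reflection of $(\frac1k,\frac1l)\in\mathcal L$ in the point $(\frac1{q_*},\frac1{q_*})$. So it lies on $\mathcal L$, and $g(k,l)+g(r,p)=1/a$. We may therefore set
$$
\alpha=\gamma-g(k,l)=\gamma+g(r,p)-1/a.
$$

**Lemma 5.** *Under the hypotheses of Theorem 1:*

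1. *$2<l\le q\le s<\infty$ and $2<k\le s$;*
2. *$(r,p)$ is admissible, $r>2$, and $H(r,p)$ contains $(\frac1k,\frac1l)$ and $(\frac1s,\frac1q)$;*
3. *$\alpha\ge0$, and if $\alpha>1$ then $F(u)=\pm u^\kappa$ with $\kappa$ an integer.*

*Proof.* Since $m/(2\mu)<m/4$, admissibility on $\mathcal L$ only requires $2\le r,p<\infty$.

Let $\kappa\le\kappa_*$, so that $\alpha=0$. We first check that
$$
q>2\qquad\text{and}\qquad\frac1s>\frac12-\frac2\mu.
$$
If $(n,m)=(2,1)$, then $\mu=4$, and both follow from $\kappa>2$. Otherwise $d\ge2$, and $\kappa>\kappa_1$ means $\frac1q<\frac1{q_*}+\frac2{\mu d}$. This gives $q>2$ and
$$
\frac1s=\frac1{q_*}-\frac d2\Big(\frac1q-\frac1{q_*}\Big)>\frac1{q_*}-\frac1\mu=\frac12-\frac2\mu.
$$
By (10) and $\mu\ge4$, we now have $2<r\le q_*\le s<\infty$ and $2<q\le q_*\le p<\infty$. In particular, $(\frac1s,\frac1q)$ lies on $\mathcal L$ between $(\frac m{4\mu},\frac12)$ and $(\frac1r,\frac1p)$.

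Let $\kappa\ge\kappa_*$. Then $r=p=k=l=q_*$, and $(\frac1q,\frac1q)$ lies between $(\frac1r,\frac1p)$ and $(0,0)\in Q$. Also $\alpha=\frac\mu a(\frac1{q_*}-\frac1q)\ge0$. The inequality $\alpha>1$ is equivalent to $(\mu-m-4)(\kappa-1)>4$, that is, to $n\ge3$ and $\kappa>\kappa_3$. ∎

## 4. Proof of Theorem 1

Since $\kappa/q=1/q+2/\mu<1$, the function $WF(u)$ is defined for every $u\in L^q_{t,x}$. Since $(\kappa-1)\mu/2=q$, Hölder's inequality and (10) give
$$
\begin{aligned}
\|F(u)-F(v)\|_{r',p'}&\lesssim(\|u\|_{q,q}+\|v\|_{q,q})^{\kappa-1}\|u-v\|_{k,l},\\
\|\nabla F(u)\|_{r',p'}&\lesssim\|u\|_{q,q}^{\kappa-1}\|\nabla u\|_{k,l}.
\end{aligned} \tag{11}
$$

**Lemma 6.** $\ [F(u)]_{\alpha;r',p'}\lesssim\|u\|_{q,q}^{\kappa-1}\,[u]_{\alpha;k,l}$.

*Proof.* For $\alpha=0$, use (3) and (11) with $v=0$. For $\alpha=1$, use (3), the second line of (11), and Bernstein's equivalence of the norms of $\lambda P_\lambda w$ and $P_\lambda\nabla w$.

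For the other values of $\alpha$, put $M=\|u\|_{q,q}^{\kappa-1}$ and $b_\rho=\rho^\alpha\|P_\rho u\|_{k,l}$. Fix a dyadic number $c<1/(4\kappa)$. Given $\lambda$, let $v=\sum_{\rho\le c\lambda}P_\rho u$. Then $\|v\|_{q,q}\lesssim\|u\|_{q,q}$, so (11) gives
$$
\lambda^\alpha\|P_\lambda(F(u)-F(v))\|_{r',p'}\lesssim M\sum_{\rho>c\lambda}(\lambda/\rho)^\alpha b_\rho.
$$
If $\alpha>1$, then $F(v)=\pm v^\kappa$ has frequencies at most $2c\kappa\lambda<\lambda/2$, so $P_\lambda F(v)=0$. If $0<\alpha<1$, Bernstein's inequality and (11) give
$$
\lambda^\alpha\|P_\lambda F(v)\|_{r',p'}\lesssim\lambda^{\alpha-1}\|\nabla F(v)\|_{r',p'}\lesssim M\sum_{\rho\le c\lambda}(\rho/\lambda)^{1-\alpha}b_\rho.
$$
Both sums are convolutions of $(b_\rho)$ with summable sequences. Take the $\ell^2$ norm in $\lambda$. ∎

Set
$$
\|u\|_X=\|u\|_{s,q}+[u]_{\alpha;k,l},\qquad\Phi u=u_0+WF(u),\qquad E=\|\varphi\|_{\dot H^\gamma}+\|\psi\|_{\dot H^{\gamma-1/a}}.
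$$
Suppose that $T\le1$ or $s=q$, so that $\|u\|_{q,q}\le\|u\|_X$. Apply Proposition 4 with $\sigma=\gamma$ to the three pairs $(s,q)$, $(k,l)$ and $(\infty,2)$. With (3) and Lemma 6, this gives
$$
\|u_0\|_X+[u_0]_{\gamma;\infty,2}\le CE,\qquad\|WF(u)\|_X+[WF(u)]_{\gamma;\infty,2}\le C\|u\|_X^\kappa. \tag{12}
$$

Proposition 4 with $\sigma=g(k,l)$, together with (3), gives $\|Wf\|_{k,l}\lesssim\|f\|_{r',p'}$. By (6) and (11), for every $T$ and every cone $\Lambda$,
$$
\|1_\Lambda(\Phi u-\Phi v)\|_{k,l}\le C(\|u\|_{q,q}+\|v\|_{q,q})^{\kappa-1}\|1_\Lambda(u-v)\|_{k,l}. \tag{13}
$$
The last norm is finite for $u,v\in L^s_tL^q_x$, because $\Lambda$ is bounded, $k\le s$ and $l\le q$. Fix $\varepsilon>0$ with $C(4\varepsilon)^{\kappa-1}\le\frac12$.

**Existence.** By dominated convergence, $\delta:=\|u_0\|_X\le\varepsilon$ when $T$ is small. If $s=q$ and $CE\le\varepsilon$, this holds with $T=\infty$.

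By (12), $\Phi$ preserves the ball $\|u\|_X\le2\delta$. On this ball the factor in (13) is at most $\frac12$. Hence the iterates $u_{j+1}=\Phi u_j$ converge in $L^k_tL^l_x$ on every cone to a function $u$.

The iterates are bounded in $L^s_tL^q_x$, so they also converge weakly there. Lower semicontinuity of the norms and Fatou's lemma for the dyadic sum give $\|u\|_X\le2\delta$. Applying (13) to $u_j$ and $u$ shows that $u=\Phi u$. Thus $u$ solves (1).

By (12),
$$
\|u\|_{s,q}+[u]_{\gamma;\infty,2}\le CE+C(2\delta)^\kappa\le2CE.
$$
In particular, $\sum_\lambda P_\lambda u$ converges in $\dot H^\gamma$ uniformly in time. Its terms are continuous, so $u\in C_t\dot H^\gamma$, with the stated bound.

**Uniqueness.** Let $u,v$ be two solutions in the class of the theorem on a finite interval $[0,T]$. Uniqueness for the linear problem gives $u=\Phi u$ and $v=\Phi v$. Divide $[0,T]$ into finitely many intervals $I_i=[t_i,t_{i+1}]$ such that $u$ and $v$ have norm at most $2\varepsilon$ in $L^q(I_i\times\mathbb R^n)$.

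Suppose that $u=v$ up to time $t_i$. Then $F(u)-F(v)$ vanishes before $t_i$, so (13) holds on $(0,t_{i+1})$ with the $L^q$ norms taken over $I_i\times\mathbb R^n$ only. On that time interval,
$$
\|1_\Lambda(u-v)\|_{k,l}\le\tfrac12\|1_\Lambda(u-v)\|_{k,l}<\infty
$$
for every $\Lambda$. Hence $u=v$ up to time $t_{i+1}$. Induction on $i$ completes the proof of Theorem 1. ∎

## 5. Consequences

### Proof of Corollary 2

The first bound in Lemma 3 and its adjoint give
$$
\|U(t)U(\tau)^*\|_{L^{p'}\to L^p}\lesssim(1+t)^{-m/4}(1+\tau)^{-m/4}.
$$
So (7) follows from Hölder's inequality whenever $1/r<m/4$. Admissibility was used only to prove (7). For $m\ge2$, Proposition 4 therefore holds for all $2<r,p<\infty$.

The hypothesis on $\kappa$ says that $2<q<q_*$. Take $k=l=s=q$ and $\gamma=g(q,q)$, and define $r=p$ by (10). Then $2<p<\infty$, $(\frac1q,\frac1q)\in Q$, $g(q,q)+g(p,p)=1/a$ and $\alpha=0$. Section 4 applies without change.

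Finally, for $\kappa_1<\kappa<\kappa_*$ the exponents of Theorem 1 satisfy $2<q<q_*<s$. So this range is covered, and $g(q,q)<g(s,q)$. ∎

The same observation shows that, for $m\ge2$, the proof of Theorem 1 needs neither (2) nor the Riesz–Thorin theorem.

### The supplementary results of [7]

Only here do we use the Christ–Kiselev lemma [1]. It says that if an integral operator with locally bounded operator-valued kernel maps $L^b(\mathbb R_+;B_1)$ boundedly to $L^c(\mathbb R_+;B_2)$, with $B_1,B_2$ Banach spaces and $b<c$, then so does its truncation to $\tau<t$. By this lemma and (8), Proposition 4 also holds for every admissible $(\tilde s,\tilde q)$ with $\tilde s>2$.

*Additional integrability.* It follows that the solution in Theorem 1 satisfies $\|u\|_{\tilde s,\tilde q}\lesssim E$ for every such pair with $g(\tilde s,\tilde q)=\gamma$. For pairs on $\mathcal L$ and $\kappa\ge\kappa_*$, this is the additional integrability proved in [7].

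*Smaller powers.* Let $n\ge3$, or $n=2$ and $m\ge3$, and let
$$
\kappa_0:=1+\frac{6\mu+m}{2an\mu}\le\kappa<\kappa_1.
$$
In this range, [7] proves the local statement of Theorem 1 with $(\frac1s,\frac1q)\in\mathcal L$, $\gamma=g(s,q)$, and $q$ now defined by
$$
\frac{2n\kappa-n-1}q=\frac{n-1}2+\frac3a+\frac m{2a\mu}.
$$
To recover this, put $p'=q/\kappa$. The last equation says exactly that $g(s,q)+g(2,p)=1/a$. As $\kappa$ increases, $q$ and $\kappa/s$ increase, while $p$ decreases.

At $\kappa=\kappa_0<2$ we have $q=2$ and $p<\infty$. At $\kappa=\kappa_1$ we get the limiting exponents of Section 3, for which $(\frac12,\frac1p)\in\mathcal L$, $p\ge q_*$ and $\kappa/s\le2/\mu+1/s=1/2$. So throughout the range, $(s,q)$ and $(2,p)$ are admissible and $s\ge2\kappa$. For $T\le1$ we obtain
$$
\begin{aligned}
\|\Phi u-\Phi v\|_{s,q}+[\Phi u-\Phi v]_{\gamma;\infty,2}&\lesssim\|F(u)-F(v)\|_{2,p'}\\
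&\lesssim(\|u\|_{s,q}+\|v\|_{s,q})^{\kappa-1}\|u-v\|_{s,q}.
\end{aligned}
$$
Also $\|u_0\|_{s,q}+[u_0]_{\gamma;\infty,2}\lesssim E$. The contraction principle in $L^s_tL^q_x$ gives existence for small $T$. Continuity and uniqueness follow as in Section 4.
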